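# Exact edges of chaos for a damped particle in a shaken periodic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homoclinic chaos in spatially periodic, phase-modulated potentials is studied without assuming weak damping or weak excitation. For every underdamped potential with one well per period there is a critical amplitude $\gamma_*$: some periodic excitation of amplitude $\gamma$ produces chaotic hopping between wells if and only if $\gamma>\gamma_*$. This amplitude is fixed by a saddle connection of an autonomous equation and obeys a variational formula. For the sinusoidal potential it tends to $2\eta$ at weak damping $\eta$ and to $\pi/2$ at critical damping. The energy-balance criterion of geometrical resonance theory reproduces the first limit, but is shown to fail at finite damping. For harmonic excitation it is also proved that chaos ends at large amplitude, for every damping and frequency. This second edge is obtained in closed form, with a constant that is sharp at weak damping uniformly in the frequency.

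## I. INTRODUCTION

The onset of chaos in a driven dissipative oscillator is usually predicted by Melnikov's method (MM) [1], which requires small damping and small excitation. Geometrical resonance (GR) [2] takes a more physical route, through excitations that cancel the dissipation along an orbit of the underlying conservative system. Chacón [3] extended GR to phase-modulated potentials, and in particular to
$$\ddot x+\eta\dot x+\sin[x-f(t)]=0. \tag{1}$$
He postulated that, at any damping, chaos sets in when the energy in the co-moving frame can be conserved on average along the undamped separatrix. For $f=\gamma\cos\omega t$ this gives
$$\gamma\ge\frac{4\eta\cosh(\pi\omega/2)}{\pi\omega\sqrt{\eta^2+\omega^2}}. \tag{2}$$
The postulate was supported by numerical Lyapunov exponents but was not proved.

In the co-moving frame, Eq. (1) is the driven pendulum or rf-biased Josephson junction. Its thresholds have been studied by MM [4], by simulation [5], and recently for strongly driven superconducting circuits [6]. Waveforms for related oscillators have been optimized within MM [7]. Beyond perturbation theory, computer-assisted proofs give horseshoes at selected parameters with damping [8], and over parameter intervals without it [9]. On the regular side, Levi and Qian, Shen and Zhang [10] proved that the attractor is a circle for $\eta>2$, whatever the forcing. Martins [11] showed that this bound cannot be lowered for arbitrary forcing. I know of no exact amplitude threshold for Eq. (1) at finite damping $\eta<2$.

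Two such thresholds are obtained here. Section II gives a necessary and sufficient amplitude criterion for general potentials, applies it to Eq. (1), locates the edge at which order returns, and compares the results with GR and MM. Section III summarizes the conclusions and their limits. The longer proofs are in the Appendices.

## II. NONPERTURBATIVE ANALYSIS

### A. Theory

Consider
$$\ddot x+\eta\dot x=g[x-f(t)],\qquad g=-V',\quad \eta>0. \tag{3}$$
The potential $V$ is smooth and $2\pi$-periodic. Its only critical points in a period are a nondegenerate maximum at $0$ and a minimum at $x_m\in(0,2\pi)$. Time is scaled so that $V''(x_m)=1$, and the wells are then underdamped for $\eta<2$. The amplitude of $f$ is $\gamma=(\max f-\min f)/2$.

An *attractor solution* is one whose velocity is bounded on the whole time axis, in which case $|\dot x|\le\max|g|/\eta$. The states of these solutions form the global attractor.

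Equation (3) has *rotational chaos* if there are a period $T$ of $f$ (not necessarily the least), integers $k_0\ne k_1$, and a compact set $N$ disjoint from its lattice translates, with the following property. For every two-sided sequence $\sigma_n\in\{0,1\}$, some solution has its state at time $t_0+nT$ in $N+(2\pi m_n,0)$, where $m_{n+1}-m_n=k_{\sigma_n}$.

The particle thus hops according to any prescribed sequence of coin tosses, and the period map has topological entropy at least $\ln2$. This is the chaos that MM detects when the manifolds of neighboring hilltops cross transversally.

An excitation with $0\le f\le2\gamma$ cannot push harder to the right than the *envelope force*
$$G_\gamma(x)=\max_{0\le c\le2\gamma}g(x-c).$$
This suggests comparing Eq. (3) with
$$\ddot x+\eta\dot x=G_\gamma(x). \tag{4}$$
Comparison with an autonomous system is a classical tool for pendulum equations and in control theory [12]. Here it gives the exact threshold.

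**Theorem 1.** *Let $0<\eta<2$. There is exactly one $\gamma_R\in(0,\pi-x_m/2)$ for which Eq. (4) has an increasing trajectory from the saddle $0$ to the saddle $2\pi$. Let $\gamma_L$ be the corresponding number for the potential $V(-x)$, and put $\gamma_*=\min(\gamma_R,\gamma_L)$.*

*(a) If $f$ has amplitude at most $\gamma_*$, every attractor solution is bounded as $t\to+\infty$, and there is no rotational chaos.*

*(b) If $\gamma>\gamma_*$, then for every sufficiently large $T$ some smooth $T$-periodic excitation of amplitude $\gamma$ produces rotational chaos.*

The proof is in Appendix B. If $V''\le1$ and $\eta\ge2$, no excitation produces chaos ([10] and Appendix A). For such potentials, Theorem 1 therefore completes the classification in the whole $\eta$–$\gamma$ plane.

The threshold can be bounded without solving Eq. (4), by the device that Benguria and Depassier introduced for front speeds [13]. Let $v_*(x)$ be the velocity on the connection, so that $(v_*^2/2)'=G_{\gamma_R}-\eta v_*$. Let $w>0$ be a $C^1$ weight on $(0,2\pi)$ with $w'>0$ and $w=O((2\pi-x)^{-\beta})$ for some $\beta<2$. Integrating by parts and maximizing over $v_*$ gives
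$$\int_0^{2\pi}wG_{\gamma_R}\,dx=\int_0^{2\pi}\Big(\eta wv_*-\tfrac12w'v_*^2\Big)dx\le\frac{\eta^2}{2}\int_0^{2\pi}\frac{w^2}{w'}\,dx .$$
Equality holds for $w=e^{\eta t}$, where $t$ is the time along the connection. This weight is admissible because the connection approaches $2\pi$ at a rate greater than $\eta$. Since $G_\gamma$ grows with $\gamma$,
$$\gamma>\gamma_R\iff\int_0^{2\pi}wG_\gamma\,dx>\frac{\eta^2}{2}\int_0^{2\pi}\frac{w^2}{w'}\,dx\quad\text{for some such }w. \tag{5}$$

### B. Paradigmatic model

For Eq. (1), measure the position from the hilltop, $y=x+\pi$. Then $g=\sin y$, and by symmetry $\gamma_*=\gamma_R=\gamma_L<\pi/2$. The envelope is
$$G_\gamma(y)=\begin{cases}1,&\pi/2\le y\le\pi/2+2\gamma,\\ \sin(y-2\gamma),&\pi/2+2\gamma\le y\le3\pi/2+\gamma,\\ \sin y,&\text{elsewhere in }[0,2\pi].\end{cases} \tag{6}$$
The threshold has the following properties.

(i) It obeys an exact energy balance. Integrating along the connection gives
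$$\eta\int_0^{2\pi}v_*\,dy=2(\gamma_*+\sin\gamma_*). \tag{7}$$

(ii) As $\eta\to0$, $\gamma_*/\eta\to2$. Indeed, $v_*^2/2\le2\pi$, so Eq. (7) gives $\gamma_*=O(\eta)$. Hence $v_*^2/2\to1-\cos y$ uniformly, and the integral in Eq. (7) tends to $8$.

(iii) As $\eta\to2$,
$$\frac\pi2-\gamma_*\asymp\exp\Big(-\frac{\pi\eta}{\sqrt{4-\eta^2}}\Big), \tag{8}$$
where $\asymp$ means that the ratio stays between two positive constants (Appendix C). The mechanism is that of the Brunet–Derrida correction to front speeds [14].

(iv) An explicit sufficient condition holds for all $\eta<2$. In Eq. (5), take $w=e^{\eta t}=\tan^\eta(y/4)$ along the undamped separatrix $y_s=4\arctan e^t$. Since $\int e^{\eta t}\operatorname{sech}^2t\,dt=\pi\eta/\sin(\pi\eta/2)$, some excitation of amplitude $\gamma$ is chaotic whenever
$$\int_0^{2\pi}\tan^\eta(y/4)\,G_\gamma(y)\,dy>\frac{2\pi\eta^2}{\sin(\pi\eta/2)}. \tag{9}$$

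### C. Chaos–order threshold at large amplitude

Condition (2) puts no upper limit on the amplitude. Such a limit exists. Define
$$\Gamma(\eta,\omega)=\frac{2\pi}{\eta^2\omega^2}\coth^2\Big(\frac{\pi\eta}{4\omega}\Big). \tag{10}$$
It behaves as $2\pi/(\eta\omega)^2$ for $\omega\ll\eta$ and as $32/(\pi\eta^4)$ for $\omega\gg\eta$.

**Theorem 2.** *In Eq. (1) let $f=\gamma\cos\omega t+\theta(t)$. Here $\theta$ is smooth, its period is a multiple of $2\pi/\omega$, and $|\dot\theta|,|\ddot\theta|\le1$.*

*(a) There is an absolute constant $C$ such that, for all $\eta,\omega>0$ and $\gamma\ge(1+C\eta)\Gamma$, distinct attractor solutions never meet. The attractor of the period map is then a circle, and the topological entropy is zero.*

*For every $\epsilon>0$ there is $\eta_0>0$ such that, for $\eta<\eta_0$ and every $\omega>0$:*

*(b) with $\theta=0$, two distinct attractor solutions meet for some $\gamma\ge(1-\epsilon)\Gamma$;*

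*(c) for some $\theta$ with $|\theta|\le\pi/2$, there is rotational chaos at some $\gamma\ge(1-\epsilon)\Gamma$.*

*Finally:*

*(d) with $\theta=0$, and $\eta$ and $\omega/\eta$ small enough, there is rotational chaos at some $\gamma\ge\Gamma/10$.*

The proofs are in Appendices D and E. Part (a) extends the invariant-circle theorem [10] to every positive damping when the amplitude is large. In part (c), $\theta$ is a vanishing fraction of the excitation, since $\Gamma\ge32/(\pi\eta^4)$. Together, (a) and (c) show that the largest chaotic amplitude in this class is $\Gamma[1+o(1)]$ as $\eta\to0$, uniformly in $\omega$.

Physically, a strongly shaken potential acts on the particle only near its turning points, where it delivers kicks of size $\sqrt{2\pi/(\gamma\omega^2)}$. This picture is familiar for cold atoms without damping [15]. With damping it leads to a dissipative standard map, whose invariant curves have been studied in their own right [16]. The proof of (a) controls the kicks for all attractor solutions and all times.

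### D. Comparison with the geometrical resonance and Melnikov predictions

For a generic periodic excitation, the criterion of Ref. [3] requires
$$\int_{-\infty}^{\infty}\big(\eta\dot z_s^2+\eta\dot z_s\dot f+\dot z_s\ddot f\big)\,dt=0,\qquad\dot z_s=\pm2\operatorname{sech}(t-t_0), \tag{11}$$
for some $t_0$. After integration by parts this reads
$$8\eta+\int f\,\dot k\,dt=0,\qquad k=\ddot z_s-\eta\dot z_s=\mp2\cos\phi\,(\eta+\sin\phi),$$
where $\sin\phi=\tanh(t-t_0)$. The smallest amplitude compatible with Eq. (11) is therefore $8\eta/\operatorname{Var}k$, where $\operatorname{Var}$ denotes total variation.

As $\eta\to0$, $\operatorname{Var}k\to4$. This gives $2\eta$, which agrees with property (ii). Thus GR and MM are correct at leading order.

For $\eta\ge1$, however, $k$ has a single extremum. The Cauchy–Schwarz inequality then gives $\operatorname{Var}k\le4\sqrt{1+\eta^2}$, so Eq. (11) forces
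$$\gamma\ge\frac{2\eta}{\sqrt{1+\eta^2}}.$$
The right-hand side exceeds $\pi/2$ for $\eta\ge1.27$, whereas $\gamma_*<\pi/2$. Hence, **for every $1.27\le\eta<2$, there are smooth periodic excitations that produce rotational chaos although Eq. (11) has no solution.** The GR balance is not a necessary condition for generic excitations.

The idea of an energy balance survives in two forms. Equation (7) is exact, provided that the separatrix is that of the envelope equation. On the undamped separatrix, Eq. (9) is equivalent to
$$\int_{-\infty}^{\infty}e^{\eta t}\,\dot y_s\,\big[G_\gamma(y_s)-\sin y_s-\eta\dot y_s\big]\,dt>0 .$$
This is a Melnikov-type integral for the envelope force, with the extra weight $e^{\eta t}$. The weight turns a first-order estimate into a rigorous sufficient condition throughout the underdamped range.

## III. CONCLUSION

The least amplitude at which a shaken periodic potential can produce rotational chaos has been determined exactly, for every underdamped potential with one well per period. It replaces the GR postulate, which holds at leading order but fails at finite damping. For harmonic shaking of the sinusoidal potential, rotational chaos is confined to $\gamma_*<\gamma<(1+C\eta)\Gamma$, and above this window there is no chaos of any kind.

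The results have three limits. First, $\gamma_*$ is optimal over waveforms and periods. For a prescribed harmonic excitation it gives only a necessary condition, and the accuracy of Eq. (2) itself is not settled here. Second, for strictly harmonic excitation, $\Gamma$ is asymptotically sharp for the ordering of solutions, but the last chaotic amplitude is located only within a factor of about ten, and only for slow driving. Third, the chaos constructed may be transient, and Theorem 1 does not exclude localized chaos without hopping.

## APPENDIX A: TWO AUXILIARY RESULTS

**Covering.** The following is a standard construction [17]. Let $(a,b)$ be coordinates on an open set $U$, let $N=\{|a|,|b|\le\delta\}\subset U$, and let $e$ be the translation by one lattice period.

A continuous map $H$ *covers* $N+ke$ if it sends some strip $\{a\in J,\ |b|\le\delta\}\subset N$, with $J$ a closed interval, into $(U\cap\{|b|<\delta\})+ke$, and the two edges of the strip land in $a<-\delta$ and $a>\delta$ respectively. This property survives small uniform changes of $H$.

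Every path that crosses $N$ in the $a$ direction then has a subpath whose image crosses $N+ke$. Nested subpaths realize any forward sequence of coverings, and compactness gives two-sided sequences. A period map that covers two different translates therefore has rotational chaos. The same holds for a composition of coverings that offers two different total translations.

**Lemma 1.** *Let $P^t$ be a planar flow, or the iterates of a diffeomorphism, commuting with $e$. Suppose that it has a saddle with positive multipliers. Take Hartman–Grobman coordinates on a small box $U$ about the saddle, with $a$ expanded and $b$ contracted. Suppose that a continuous map $\Psi$ sends two arcs of the unstable manifold into $U+k_0e$ and $U+k_1e$, each with its ends on opposite sides of $a=0$. Then, for suitable $\delta$ and $m$ and all large $n$, the map $P^m\Psi P^n$ covers $N+k_0e$ and $N+k_1e$.*

*Proof.* Take $\delta$ small. For large $m$, each arc has a subarc that $P^m\Psi$ maps across the translate of $\{|a|\le2\delta,\ |b|<\delta\}$, from $a=-2\delta$ to $a=2\delta$. For large $n$, $P^n$ maps a strip of $N$ arbitrarily close to this subarc, with the edges going near its ends. ∎

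**Ordering.** Let $x_0,x_1$ be attractor solutions, and put $x_\lambda=(1-\lambda)x_0+\lambda x_1$. Their difference $\xi$ satisfies $\ddot\xi+\eta\dot\xi+q\xi=0$, with $q=\int_0^1V''(x_\lambda-f)\,d\lambda$.

**Lemma 2.** *Suppose that for every such pair*
$$\int_{\mathbb R}\Big(\dot u^2+\frac{\eta^2}{4}u^2-qu^2\Big)dt>0\qquad\text{for all nonzero }u\in H^1(\mathbb R). \tag{A1}$$
*Then distinct attractor solutions never meet, the attractor is a circle, and the entropy is zero.*

*Proof.* Suppose $\xi(t_0)=0$. Put $u=e^{\eta t/2}\xi$ for $t\le t_0$ and $u=0$ afterwards. Since $\dot\xi$ is bounded, $u\in H^1$. Integration by parts shows that the integral (A1) vanishes, so $\xi\equiv0$.

Hence the attractor meets each vertical line of the phase cylinder at most once. It also meets each line at least once, because it is the nested intersection of the images of a compact absorbing annulus. Being compact, it is a continuous graph. The period map acts on it as a circle homeomorphism, which has zero entropy, and all recurrent points lie on it. ∎

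If $V''\le1$ and $\eta\ge2$, condition (A1) is immediate. This recovers the result of [10].

## APPENDIX B: DERIVATION OF THE CRITICAL AMPLITUDE

**Comparison.** Consider two rightward motions with velocities $v_1(x),v_2(x)$ and forces $F_1\le F_2$. The difference $D=(v_1^2-v_2^2)/2$ satisfies
$$\frac{dD}{dx}\le-\eta(v_1-v_2)=-\frac{2\eta}{v_1+v_2}\,D. \tag{B1}$$

**The connection.** Let $0\le\gamma<\pi-x_m/2$. Then $G_\gamma$ is Lipschitz, positive on $(0,x_m+2\gamma)$ and negative on $(x_m+2\gamma,2\pi)$. It equals $g$ near $0$ and near $2\pi$.

Follow the right unstable branch of the saddle $0$ in Eq. (4). Since $\eta<2$, an unshaken particle released from rest at $x_m/2$ passes $x_m$ with some speed $v_0>0$. Because $G_\gamma(x)\ge g(x-2\gamma)$, Eq. (B1) shows that the branch passes $x_m+2\gamma$ with speed at least $v_0$. It then turns back before $2\pi$, converges to $2\pi$, or passes $2\pi$ with positive speed.

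The first and third outcomes are open in $\gamma$. The first occurs at $\gamma=0$, by energy loss. The third occurs for $\gamma$ near $\pi-x_m/2$, because the remaining distance tends to zero while $v_0$ is fixed. So a connection exists for some intermediate value $\gamma_R$.

Suppose that two values of $\gamma$ gave connections. Their difference $D$ vanishes near both ends of $(0,2\pi)$. By Eq. (B1), $D$ times a positive integrating factor is nonincreasing, so $D\equiv0$. The two envelopes would then coincide, although their zeros differ. This proves uniqueness.

**Proof of Theorem 1(a).** Let $f$ be measurable with $0\le f\le2\gamma_R$. Extend $v_*$ periodically. It is Lipschitz and vanishes exactly on $2\pi\mathbb Z$. Every attractor solution satisfies
$$\dot x\le v_*(x). \tag{B2}$$

To see this, suppose that $\dot x>v_*(x)$ at some time, and apply Eq. (B1) with $v_1=\dot x$ and $v_2=v_*$. Going backward, $D$ increases, so $\dot x$ stays above a positive constant and $x\to-\infty$. The velocities are bounded, so Eq. (B1) makes $D$ grow exponentially. This contradicts their boundedness.

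By Eq. (B2), an attractor solution that lies below a multiple of $2\pi$ never reaches it. Adding a constant to $f$ merely translates $x$. Hence, at amplitudes up to $\gamma_R$, attractor solutions are bounded above in forward time. By reflection, at amplitudes up to $\gamma_L$ they are bounded below. Rotational chaos would supply an unbounded one, so it is excluded.

**Proof of Theorem 1(b).** By reflection, assume $\gamma_*=\gamma_R$. Let $X(t)$ be the connection, and let $f_*(t)$ be the smallest $c\in[0,2\gamma_*]$ that maximizes $g[X(t)-c]$. This pulse is measurable and vanishes for large $|t|$. With it, $X$ solves Eq. (3).

Let $Y(t)$ be the solution with the same pulse that lies on the *left* unstable branch of $0$ before the pulse begins. By Eq. (B2), $Y<0$ always. After the pulse, $Y$ converges to an equilibrium of the unshaken system.

That equilibrium is not $0$. Otherwise $Y$ would end on the local stable manifold $\dot x=v_*(x)$. Equation (B1), read backward and combined with Eq. (B2), would then give $\dot Y=v_*(Y)>0$ at all earlier times. This is false before the pulse.

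The states whose unshaken motion converges to an equilibrium below $0$ form an open set. At a late time $t_1$, append the value $f=-\epsilon$ on $[t_1,t_1+1]$. For small $\epsilon$, the perturbed $Y$ still converges to an equilibrium below $0$. Meanwhile $X$ is near $2\pi$, where $g(x+\epsilon)>g(x)$. It is therefore lifted strictly above the stable manifold, crosses the hilltop, and converges to an equilibrium beyond $2\pi$. Choose $\epsilon<2(\gamma-\gamma_*)$.

Let $\Psi$ be the evolution through the modified pulse, followed by a long rest. Consider the arc of the unstable manifold of $0$ that joins the initial states of $Y$ and $X$. Its image under $\Psi$ runs from $x<0$ to $x>2\pi$ and lies arbitrarily close to the unshaken attractor.

That attractor consists of the equilibria and their unstable manifolds. Over a small interval about a hilltop it is just the local unstable manifold, because a branch that has left has lost energy and cannot return. The image therefore has subarcs near the saddles $0$ and $2\pi$, each with its ends on opposite sides of the local stable manifold.

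Lemma 1 now shows that the pulse, repeated with any sufficiently long period, covers $N$ and $N+e$. By Gronwall's inequality, the period map depends continuously on $f$ in $L^1$. We may thus smooth $f$ without enlarging its range, and add a narrow spike to make its amplitude exactly $\gamma$. ∎

## APPENDIX C: THE THRESHOLD NEAR CRITICAL DAMPING

Put $\epsilon=\pi/2-\gamma_*$ and $\nu=\sqrt{1-\eta^2/4}$. The envelope (6) vanishes at $y_0=2\pi-2\epsilon$. Let $v_0=v_*(y_0)$. The energy balance on $[y_0,2\pi]$ is
$$\frac{v_0^2}{2}=2(1-\cos\epsilon)+\eta\int_{y_0}^{2\pi}v_*\,dy .$$
The last term lies between $0$ and $2\eta\epsilon v_0$. Hence $v_0\asymp\epsilon$.

Along the connection let $\xi=y_0-y$, with $\xi(0)=\pi/2$. Up to its zero $t_0$, $\xi$ obeys $\ddot\xi+\eta\dot\xi+\sin\xi=0$, and $|\dot\xi(0)|\le1/\eta$.

For $1.9\le\eta\le2$, these data form a compact set with energy below the separatrix, and the linear decay rate is at least $0.95$. Thus $|\xi|\le Ce^{-2t/3}$ uniformly. On $[0,t_0]$, the function $u=e^{\eta t/2}\xi$ satisfies
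$$\ddot u+\nu^2u=F,\qquad0\le F=e^{\eta t/2}(\xi-\sin\xi)\le Ce^{-t},$$
with $\dot u(0)\ge\pi\eta/4-1/\eta>0.9$. Variation of constants gives
$$u=A\,\frac{\sin\nu t}{\nu}+B\cos\nu t,\qquad\dot u=A\cos\nu t-\nu B\sin\nu t,$$
where
$$A=\dot u(0)+\int_0^tF\cos\nu s\,ds,\qquad B=\frac\pi2-\int_0^tF\,\frac{\sin\nu s}{\nu}\,ds .$$

For small $\nu$ we have $A\asymp1$ and $B=O(1)$. Moreover, $u>0$ up to $t=\pi/(2\nu)$, because $F\ge0$. It follows that $t_0=\pi/\nu+O(1)$ and $-\dot u(t_0)\asymp1$. Therefore $v_0=-e^{-\eta t_0/2}\dot u(t_0)\asymp e^{-\pi\eta/(2\nu)}$, which is Eq. (8).

## APPENDIX D: DERIVATION OF THE UPPER THRESHOLD

For $\eta\ge2$, Theorem 2(a) follows from Appendix A, so assume $\eta<2$. Below, $C$ and $O(\cdot)$ denote absolute constants and bounds. Put
$$L=\frac\pi\omega,\qquad\alpha=\gamma\omega^2,\qquad h=\eta\tanh\frac{\eta L}{4},\qquad\mu=\sqrt{\Gamma/\gamma},$$
so that $\sqrt{2\pi/\alpha}=\mu h$. Assume $\mu\le4$. Since $h\le\eta$ and $\omega h\le\pi\eta^2/4$,
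$$\alpha^{-1/2}\le1.6\,\eta,\qquad\gamma^{-1/2}\le1.3\,\eta^2. \tag{D1}$$
Divide time into cells $I_j=[t_j-L/2,\,t_j+L/2]$, with $t_j=jL$.

**Lemma 3.** *Let $z=\chi-\gamma\cos\omega t$, with $|\dot\chi|\le3/\eta$ and $|\ddot\chi|\le3$. For $t\in I_j$, let $t'$ be the nearer end of $I_j$. Then*
$$\Big|\int_t^{t'}e^{iz}\,dt\Big|\le\frac{C\alpha^{-1/2}}{1+\sqrt\alpha\,|t-t_j|}, \tag{D2}$$
$$\int_{I_j}e^{iz}\,dt=\mu h\,\big[e^{i\varphi_j}+O(\eta)\big],\qquad\varphi_j=\chi(t_j)-(-1)^j\Big[\gamma-\frac\pi4+\frac{\dot\chi(t_j)^2}{2\alpha}\Big]. \tag{D3}$$

*Proof.* Take $j=0$. Odd cells follow by changing the sign of $z$. Write $z=\psi(s)$, where $s=\sqrt\alpha\,t$ and $|s|\le\pi\sqrt\gamma/2$. Then
$$\psi'=\frac{\dot\chi}{\sqrt\alpha}+\sqrt\gamma\,\sin\frac{s}{\sqrt\gamma}.$$
By Eq. (D1), the first term is at most $5$ in modulus, and $|\psi''|\le C$. Hence $|\psi'|\ge|s|/2$ for $|s|\ge40$. One integration by parts gives Eq. (D2), and with it Eq. (D3) for $\eta\ge1/40$.

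For smaller $\eta$, Eq. (D2) shows that the range $|s|>1/\eta$ contributes $O(\eta)$ to $\int e^{i\psi}ds$. On $|s|\le1/\eta$, write $\psi=\psi_0+\rho$, where $\psi_0=\psi(0)+\psi'(0)s+s^2/2$. By Eq. (D1), $\rho''=O(\eta^2)$, so $\rho'=O(\eta^2|s|)$ and $\rho=O(\eta^2s^2)$.

We claim that $\int e^{i\psi_0}(e^{i\rho}-1)\,ds=O(\eta)$ over this range. The part $|s|\le40$ is $O(\eta^2)$. On the rest, integrate by parts. The function $(e^{i\rho}-1)/\psi_0'$ is $O(\eta)$, and its derivative is $O(\eta^2)$ on a range of length at most $2/\eta$. This proves the claim.

Extending $\int e^{i\psi_0}ds$ to the real line costs another $O(\eta)$. The Fresnel integral then gives Eq. (D3). ∎

**Proof of Theorem 2(a).** Attractor solutions obey $|\dot x|\le1/\eta$ and $|\ddot x|\le2$. Lemma 3 therefore applies to $\chi=x_\lambda-\theta$.

Let $Q_j=\int_{I_j}(\dot u^2+\eta^2u^2/4)\,dt$. On an interval of length $L/2$, with $u=1$ at one end, the minimum of this integral is $h/2$. It is attained by a hyperbolic cosine. Hence
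$$h\,u(t_j)^2\le Q_j,\qquad h\max_{I_j}u^2\le2Q_j. \tag{D4}$$

Put $R(t)=\int_{t'}^t\cos z\,dt$. By Eq. (D2), $\int_{I_j}R^2\,dt\le C(\mu h)^3$. Integrating by parts on each half of the cell gives
$$\int_{I_j}u^2\cos z\,dt=u(t_j)^2\int_{I_j}\cos z\,dt-2\int_{I_j}Ru\dot u\,dt .$$
By Eq. (D4) and the Cauchy–Schwarz inequality, the last term is at most $C(\mu h)^{3/2}h^{-1/2}Q_j\le C\mu\eta\,Q_j$ in modulus. Therefore
$$\int_{I_j}u^2\cos z\,dt=\mu h\,u(t_j)^2\cos\varphi_j+O(\mu\eta)\,Q_j\le\mu(1+C\eta)\,Q_j. \tag{D5}$$

Average over $\lambda$ and sum over $j$. Condition (A1) follows whenever $\mu(1+C\eta)<1$. After enlarging $C$, Lemma 2 proves the claim. ∎

**Proof of Theorem 2(b).** Assume $\epsilon<1/2$, and choose $\gamma_0\in\pi/4+2\pi\mathbb Z$ nearest to $(1-\epsilon/2)\Gamma$. Consider the pairs $(x,\gamma)$ with $x\in C^1$ and
$$x(t+L)=-x(t),\qquad|\dot x|\le1/\eta,\qquad|\gamma-\gamma_0|\le L/(2\eta)+2 .$$
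For these, $|x|\le L/(2\eta)=O(\sqrt\Gamma)$. For small $\eta$, every such $\gamma$ therefore lies between $(1-\epsilon)\Gamma$ and $(1-\epsilon/4)\Gamma$.

Map $(x,\gamma)$ to $(\tilde x,\tilde\gamma)$, where $\tilde x$ is the unique $L$-antiperiodic solution of the first equation below:
$$\ddot{\tilde x}+\eta\dot{\tilde x}=-\sin(x-\gamma\cos\omega t),\qquad\tilde\gamma=\gamma_0+x(0)-\frac{\dot x(0)^2}{2\gamma\omega^2}.$$
By Eq. (D1), this compact continuous map sends the convex set into itself. Schauder's theorem gives an attractor solution with $\cos\varphi_j=1$ for all $j$.

Take $u=\cosh[\eta(L/2-|t-t_j|)/2]$ on each cell. The first inequality in Eq. (D4) is then an equality, and Eq. (D5) gives
$$\int_{I_j}u^2\cos z\,dt\ge\mu(1-C\eta)\,Q_j>Q_j$$
for small $\eta$. Cutting $u$ off after many cells makes the form (A1), with $q=\cos z$, negative. By Jacobi's criterion, the variational equation along this solution has no positive solution.

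If distinct attractor solutions never met, the attractor would be a graph, as in Lemma 2. Normalized differences with neighboring solutions would then converge, along a subsequence, to a nonzero nonnegative solution of the variational equation. Such a solution is positive, which is a contradiction. ∎

## APPENDIX E: CHAOS BELOW THE UPPER THRESHOLD

Suppose that Theorem 2(c) fails along a sequence with $\eta\to0$. Pass to a subsequence on which $\ell=\eta L$ converges in $[0,\infty]$. Choose $\gamma\in\pi/4+2\pi\mathbb Z$ so that $\mu$ converges to a number slightly greater than $1$, to be fixed below. This is possible because $\Gamma\to\infty$.

Let $\theta$ alternate between $\pm\pi/2$. It switches smoothly, in a fixed time, about cell boundaries.

**The limiting dynamics.** Put $\tau=\eta t$, $R=\int_{t'}^t\sin z\,dt$ and $p=x+(\dot x+R)/\eta$. At cell boundaries, $p=x+\dot x/\eta$. Equation (1) shows that $p$ is constant except at the times $t_j$. By Eq. (D3),
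$$\frac{dx}{d\tau}=p-x-\frac R\eta,\qquad\Delta p\big|_{t_j}=-K\,[\sin\varphi_j+O(\eta)],\qquad K=\mu\tanh\frac\ell4 . \tag{E1}$$

By Eq. (D2), the integral of $(R/\eta)^2\,d\tau$ over a cell is $O(\eta^2K^3)$. Since $K\le\min(4,\ell)$, its integral over any unit interval of $\tau$ is $O(\eta^2)$. The term $R/\eta$ therefore contributes only $O(\eta)$ in the variation-of-constants formula for $x$.

For initial data $(x,p)$ in a compact set, $p-x$ stays bounded and $\dot x=O(\eta)$. Hence $\varphi_j=x(t_j)-\theta(t_j)+O(\eta^2)$ modulo $2\pi$. The evolution thus converges uniformly on compact sets to one of the following systems.

- If $\ell\to0$, Gronwall's inequality gives convergence, over bounded intervals of $\tau$, to the flow
$$x''+x'+\tfrac\mu4\sin(x-\theta)=0 .$$
The kicks during a switch have total size $O(\eta+\ell)$ and drop out.
- Otherwise $L\to\infty$, so the switches avoid the kicks. Put $r=\lim e^{-\ell/2}\in[0,1)$. Over each of finitely many cells, the limit map multiplies $x-p$ by $r$, applies the kick $p\mapsto p-K\sin(x-\theta)$, and again multiplies $x-p$ by $r$. For constant $\theta$, the values $\xi_j=\theta-x(t_j)$ obey
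$$\xi_{j+1}-\xi_j=r^2(\xi_j-\xi_{j-1})-\mu(1-r)^2\sin\xi_j. \tag{E2}$$

In the coordinates $(x-\theta,\,p-\theta)$, a switch is a translation by half a lattice period. It suffices to show that each half period of $\theta$ can be made to cover two adjacent translates of one box $N$. These coverings persist for small $\eta$, and their compositions give rotational chaos, contrary to the supposition.

**The case $\ell\to0$.** Each unstable branch of a hilltop converges to the adjacent well bottom, which is a focus because $\mu>1$. The tail of the branch spirals, so it has points on both sides of any smooth curve through the focus, arbitrarily near the focus.

The switch carries the two adjacent foci onto two adjacent saddles. Each tail therefore supplies an arc with its ends on opposite sides of a local stable manifold. Lemma 1 gives the coverings.

**The case $0<r<1$.** The hilltop is a saddle with positive multipliers. First let $\mu=1$. Along the unstable branch that leaves $\xi=\pi$ downward, Eq. (E2) and $\sin\xi\le\xi$ give inductively
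$$\xi_{j+1}<\xi_j,\qquad\xi_{j+1}-r\xi_j\ge r(\xi_j-r\xi_{j-1})>0 .$$
The branch therefore converges to the sink $\xi=0$. By symmetry, the other branch converges to the next sink.

A fundamental arc of each branch is compact, so it stays in the same basin for $\mu$ slightly greater than $1$. The multipliers of the sink are then $re^{\pm i\vartheta}$, with
$$2r\cos\vartheta=1+r^2-\mu(1-r)^2$$
and $\vartheta>0$ small. The branches spiral, and the argument of the previous case applies.

**The case $r=0$.** Use the coordinates $a=p-\theta-\pi$ and $b=x-p$. One cell acts as $(a,b)\mapsto(S(a),0)$, where $S(a)=a+\mu\sin a$.

For $\mu>1$, $S$ increases on $[0,a_c]$, where $a_c<\pi$, up to a maximum $S(a_c)>\pi$. Let $\delta$ be the $(n-1)$th preimage of $a_c$ in that interval. It tends to zero as $n\to\infty$. For large $n$,
$$S^n(\delta)>\pi+\delta,\qquad S^n(-\delta)<-\pi-\delta. \tag{E3}$$
Thus $n$ cells followed by a switch cover two adjacent translates of $N=\{|a|,|b|\le\delta\}$. This completes the proof of Theorem 2(c).

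**Proof of Theorem 2(d).** Here $\theta=0$ and $r=0$. Choose instead $\gamma\in3\pi/4+2\pi\mathbb Z$, with $\mu\to3.15$. Equation (D3) gives
$$\varphi_j=x(t_j)-(-1)^j\pi/2+O(\eta^2)\pmod{2\pi}.$$
The harmonic excitation therefore performs the switch by itself in every cell. Since $\mu>\pi$, Eq. (E3) holds with $n=1$ and $\delta=\pi/2$. Finally, $3.15^2<10$. ∎
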